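\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Destruction of Anderson localization]{Destruction of Anderson localization by a cubic nonlinearity on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit translation invariant, finite range, Hamiltonian cubic nonlinearity which destroys Anderson localization. For every potential of a given size, random or quasi-periodic, the resulting Schr\"odinger equation on $\Z^d$ has rapidly decaying solutions whose entire mass moves to infinity like $t^\kappa$. Every $\kappa\in(0,1)$ occurs when $d=1$, and every $\kappa\in(0,1/2)$ when $d\geq2$. For the cosine potential the nonlinearity can be taken arbitrarily weak at small hopping.

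\medskip
\noindent\textbf{MSC[2020]:} 37K60, 37J40, 35Q55, 82B44

\medskip
\noindent\textbf{Key words:} Anderson localization, nonlinear Schr\"odinger equation, transport, heteroclinic chain
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We study the lattice Schr\"odinger equation
\begin{equation}\label{NLS}
iu_t=(\varepsilon\Delta+V)u+\cN(u)\quad\text{on }\Z^d,
\end{equation}
where $(\Delta u)_n=\sum_{\|n'-n\|_1=1}u_{n'}$ and $V$ is a bounded real potential. The main examples are independent identically distributed (iid) potentials and
\begin{equation}\label{cos}
V_n=\cos(n\cdot\alpha+\theta_0).
\end{equation}
The operator $\varepsilon\Delta+V$ then typically has pure point spectrum with exponentially decaying eigenfunctions. For nonconstant iid potentials this holds almost surely at any disorder if $d=1$ \cite{CKM87}, and in every dimension for small $\varepsilon$ if the law has a bounded density \cite{FS83,AM93}. For \eqref{cos} it holds for small $\varepsilon$ and Diophantine $\alpha,\theta_0$, see \cite{Jit99} and the references in \cite{SW23}. In all these cases every linear orbit is precompact in $\ell^2$, so no mass reaches infinity.

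Many localized states survive a weak nonlinearity. This was proved for random potentials by Bourgain and Wang \cite{BW08}, and for \eqref{cos} by Shi and Wang, first for the wave equation \cite{SW23} and then for the Schr\"odinger equation \cite{SW24}. Behind these works lies the question of whether a nonlinearity can destroy localization at all, that is, carry a localized wave packet to infinity. We show that a local cubic nonlinearity can do so, at a power law rate and for every realization of the potential.

To state the theorems, let $\|\cdot\|$ be the $\ell^2$ norm, $|n|$ the supremum norm and $e_1=(1,0,\dots,0)$. We call $\cN$ a \emph{local cubic nonlinearity of range $R$} if $\cN=\partial_{\bar u}\Phi$, where
\[
\Phi(u)=\sum c_{n_1n_2n_3n_4}\,u_{n_1}u_{n_2}\bar u_{n_3}\bar u_{n_4}
\]
is real valued, and the coefficients are translation invariant and vanish unless all $|n_i-n_j|\leq R$. Equation \eqref{NLS} is then globally well posed in $\ell^2$ and conserves energy and the mass $M=\|u\|^2$. Put $\|\cN\|=\sup_{\|u\|=1}\|\cN(u)\|$. We say that a solution \emph{escapes with exponent $\kappa\in(0,1)$} if $\|u\|=1$ and, for some $C,c>0$,
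\begin{equation}\label{esc}
|u_n(t)|\leq C\exp\big(-c\,|n-t^\kappa e_1|^{1-\kappa}\big)\quad\text{for all }t\geq0,\ n\in\Z^d.
\end{equation}
For such a solution the mass in any finite set tends to zero, and
\[
\sum_n|n|^p|u_n(t)|^2=(1+o(1))\,t^{p\kappa}\quad\text{as }t\to\infty,\ \text{for every }p>0.
\]
Let $\kappa_1=1$, and $\kappa_d=1/2$ for $d\geq2$.

\begin{thm}\label{thm1}
Fix $d\geq1$, $\varepsilon\in\R$ and $\lambda>0$. There is a local cubic nonlinearity $\cN$, whose range is an absolute constant and which satisfies $\|\cN\|\leq C(d)(|\varepsilon|+\lambda)$, with the following property. For \emph{every} $V$ with $\|V\|_\infty\leq\lambda$ and every $\kappa\in(0,\kappa_d)$, equation \eqref{NLS} has a solution which escapes with exponent $\kappa$. Its initial mass outside $\{0,e_1\}$ can be made arbitrarily small.
\end{thm}

For the potential of \cite{SW23,SW24}, the hopping and the nonlinearity can both be as small as we please.

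\begin{thm}\label{thm2}
Fix $d\geq1$, $\varepsilon\in\R$, $\delta>0$ and $\alpha\in\R^d$ with $\alpha_1/2\pi$ irrational. There is a local cubic nonlinearity $\cN$, whose range depends only on $\alpha_1,\delta$ and which satisfies $\|\cN\|\leq C(d)(|\varepsilon|+\delta)$, with the following property. For every $\theta_0$ and every $\kappa\in(0,\kappa_d)$, equation \eqref{NLS} with the potential \eqref{cos} has a solution which escapes with exponent $\kappa$.
\end{thm}

Thus every subdiffusive power law for the second moment occurs in every dimension. On $\Z$ every power law below the ballistic one occurs.

\begin{rem}
The nonlinearity, given in \eqref{Ndef}, is designed for this purpose. It contains the on-site term $|u_n|^2u_n$, but the other terms are essential. We do not settle the question for the on-site term alone, nor for the real wave equation, which has no conserved mass. In Theorem~\ref{thm1} the nonlinearity is not small compared with $V$, and in Theorem~\ref{thm2} the range grows as $\delta\to0$. The solutions travel without spreading, and we make no claim about typical initial data.
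\end{rem}

\subsection{The nonlinear random Schr\"odinger equation}
The rigorous theory begins with the invariant tori of Fr\"ohlich, Spencer and Wayne \cite{FSW86}. For general data and a weak on-site nonlinearity, localization is known for long finite times \cite{WZ09,MSWZ26}. For all times, Bourgain and Wang \cite{BW07} bound the second moment by a small power of $t$ when the nonlinearity is weak and decays in space; the preprint \cite{CS20} states such a bound without the decay. Numerical work, on the other hand, indicates a second moment growing like a power of $t$ \cite{PS08,FKS09}.

For chains without linear hopping, De Roeck, Giacomin, Hannani and Huveneers \cite{DGHH25} show that the maximum of a wave packet decays more slowly than any power. They point out that the second moment is much harder to bound, because the packet might wander instead of spreading. Aubry \cite{Aub22} conjectures that chaotic packets do wander. Our solutions are of this kind. As far as we know, they are the first proved to carry mass to infinity through an Anderson localized lattice under a finite range, translation invariant nonlinearity.

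The closest constructions are those of Kaloshin, Levi and Saprykina \cite{KLS14} and of Giuliani and Guardia \cite{GG22}, who move energy along lattices of identical pendula with designed couplings. The lattice in \cite{GG22} is infinite, but there is no disorder, sites at rest stay at rest, and no rate is obtained.

\subsection{Ideas of the proof and new ingredients}
We follow an infinite chain of invariant tori, as in Arnold diffusion. There are four difficulties.

\smallskip
\noindent\textbf{(i) Radiation.} A moving packet excites the localized modes it passes, and a fixed loss per step would exhaust it. We use a density dependent hopping which cancels $\varepsilon\Delta$ near a packet of mass one. Such cancellations are known to produce compactly supported standing waves \cite{OJ09}. By using the mass in a window, we make the cancellation hold throughout the motion, whatever $V$ is.

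\smallskip
\noindent\textbf{(ii) Energy mismatch.} Mass is moved by a pair hopping term, as in the toy model of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT10}. In the presence of disorder, one-site states have different energies and cannot be connected. Our packet therefore has two unequal parts which move in turn, and the division of mass between them absorbs the changes of $V$. A Melnikov argument makes the connections persist for all small $V$; compare \cite{GGMP21}.

\smallskip
\noindent\textbf{(iii) Transversality.} At each step some hyperbolic directions disappear behind the packet and new ones appear ahead. For this reason chains of the type in \cite{CKSTT10} are not transversal \cite{DSZ18}. We add a term which vanishes on the chain and couples each disappearing direction to an appearing one. The chain becomes fully transversal, and the variational equations can be solved explicitly.

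\smallskip
\noindent\textbf{(iv) The rest of the lattice.} We have no control, for infinite time, of a remainder of fixed size. Thanks to (iii), we can instead solve for all the nonhyperbolic variables backward from $t=+\infty$, with zero final data, in the spirit of Lin's method \cite{Lin90}. The packet absorbs its own tail and leaves nothing behind. No small divisors appear.

\subsection{Structure of the paper}
Sect.~2 defines the nonlinearity and builds the chain of tori. Sect.~3 inverts the linearized equation along the whole chain. Sect.~4 constructs the escaping solutions.

\section{The general scheme}

\subsection{The nonlinearity}
We identify $j\in\Z$ with $je_1\in\Z^d$. Let $w,q_1,q_2$ be positive integers with
\begin{equation}\label{steps}
|q_1-4w|\leq w/10,\qquad |q_2-24w|\leq w/10.
\end{equation}
Let $l_1,l_2,j$ be integers, not all zero, with $|l_1|+|l_2|\leq5$ and $|j|\leq3$. Then $4l_1+24l_2+j\neq0$, and hence
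\begin{equation}\label{indep}
l_1q_1+l_2q_2+jw\neq0.
\end{equation}
Put $\Lambda=\{l_1q_1+l_2q_2:|l_1|+|l_2|\leq2\}$ and $Q=Q_0+Q_1+\mu Q_2+Q_3$, where $\mu>0$ and
\begin{align*}
Q_0&=\frac12\sum_n\sum_{l\in\Lambda}|u_n|^2|u_{n+l}|^2,\\
Q_1&=\sum_n\sum_{i=1,2}\Im(\bar u_n^2u_{n+q_i}^2),\qquad Q_2=\sum_n\Im(\bar u_n^2u_{n+w}^2),\\
Q_3&=2\sum_n\sum_{i=1,2}\Im(\bar u_nu_{n+q_i})\Im(\bar u_{n+2q_i}u_{n+3q_i})\\
&\quad+2\sum_n\Im(\bar u_nu_{n+q_1+q_2})\Re(\bar u_{n+q_1}u_{n+q_2}).
\end{align*}
With $\{n,n'\}$ running over the nearest neighbor bonds of $\Z^d$, let
\[
K=\sum_{\{n,n'\}}2\Re(\bar u_nu_{n'})\sum_{\dist(z,\{n,n'\})\leq200w}|u_z|^2 .
\]
The nonlinearity is
\begin{equation}\label{Ndef}
\cN=\partial_{\bar u}(\delta Q-\varepsilon K).
\end{equation}
Its range is $200w+1$. On the unit sphere $\|\partial_{\bar u}K\|\leq4d$, and $Q$ has a fixed number of monomials per site. So $\|\cN\|\leq C(d)(|\varepsilon|+\delta)$ for $\mu\leq1$, uniformly in $w$.

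A \emph{path} is a sequence with $x_0=0$ and $x_{j+1}-x_j\in\{q_1,q_2\}$. The packet will occupy in turn the sets
\[
S_{2j}=\{x_j,\ x_j+w\},\qquad S_{2j+1}=\{x_{j+1},\ x_j+w\}.
\]
The first listed site carries mass close to $4/5$, and the second close to $1/5$. For $k\geq1$ write
\[
P_k=S_{k-1}\cup S_k=\{n_-,n_+,n_0\},\qquad S_{k-1}=\{n_-,n_0\},\quad S_k=\{n_+,n_0\}.
\]
Then $n_+-n_-\in\{q_1,q_2\}$. Moreover $n_0=n_-+w$ for odd $k$, and $n_0=n_+-w$ for even $k$. The \emph{active sites} of step $k$ are
\[
\cA_k=(P_k+\Lambda)\cup(P_k+w)\cup(P_k-w).
\]
The diameter of $P_k$ is at most $25w$, and each active site is within $75w$ of every point of the convex hull of $P_k$.

\begin{thm}\label{gen}
There are absolute constants $\mu,c_0\in(0,1)$ with the following property. Assume \eqref{steps}, and let $\cN$ be given by \eqref{Ndef} with $\delta>0$. Let $V$ be bounded, and suppose that for some path and some $V_*\in\R$,
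\[
|V_n-V_*|\leq c_0\delta\quad\text{for all }n\in\textstyle\bigcup_k\cA_k.
\]
Then for every $\kappa\in(0,\kappa_d)$, \eqref{NLS} has a solution which escapes with exponent $\kappa$. Its initial mass outside $S_0$ can be made arbitrarily small.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm1} and \ref{thm2}]
For Theorem~\ref{thm1} take $(w,q_1,q_2)=(1,4,24)$, $\delta=\lambda/c_0$, $V_*=0$ and any path.

For Theorem~\ref{thm2} let $\sigma=\min(1,c_0\delta/6)$, and read angles modulo $2\pi$. The visits of an irrational rotation to an interval have bounded gaps. So we can choose a large $w$ with $w\alpha_1\in(-\sigma,\sigma)$, and then $q_1,q_2$ satisfying \eqref{steps} with $q_1\alpha_1\in(0,\sigma)$ and $q_2\alpha_1\in(-\sigma,0)$. Take the step $q_1$ when $x_j\alpha_1\in(-\sigma,0]$, and $q_2$ otherwise. Then $x_j\alpha_1\in(-\sigma,\sigma)$ for all $j$. Every active site has the form $x_j+l_1q_1+l_2q_2+lw$ with $|l_1|+|l_2|\leq3$ and $|l|\leq2$. Hence $|V_n-\cos\theta_0|\leq6\sigma$ there, and Theorem~\ref{gen} applies.
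\end{proof}

\subsection{A gauge transformation}
From now on we prove Theorem~\ref{gen}. Removing $V_*$ by a phase and using $\delta t$ as time, we may take the coefficient of $Q$ to be $1$ and $|V|\leq c_0$ on the active sites. The original time is restored in sect.~4. Let
\begin{equation}\label{H}
H=\sum_nV_n|u_n|^2+Q+\varepsilon\sum_{\{n,n'\}}2\Re(\bar u_nu_{n'})\sum_{\dist(z,\{n,n'\})>200w}|u_z|^2 .
\end{equation}
This is the Hamiltonian of \eqref{NLS} plus $\varepsilon(M-1)\langle u,\Delta u\rangle$. Therefore, if $u$ has mass one and solves
\begin{equation}\label{flow}
\dot u=\mathcal X(u):=-i\partial_{\bar u}H(u),
\end{equation}
then $\exp(i\varepsilon\int^t\langle u,\Delta u\rangle)\,u$ solves \eqref{NLS}. So it suffices to study \eqref{flow}. The field $\mathcal X$ is a continuous polynomial map on $\ell^2$, which we regard as a real Hilbert space.

\begin{lem}\label{split}
The spaces $\ell^2(S_k)$ and $\ell^2(P_k)$ are invariant under \eqref{flow}. Along a solution in $\ell^2(P_k)$, the linearized equation splits into three independent blocks, on $P_k$, on $\cA_k\setminus P_k$ and on $\Z^d\setminus\cA_k$. The first two do not involve $\varepsilon$. The third has a unitary propagator, and it couples different sites only across bonds at distance more than $200w$ from some point of $P_k$.
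\end{lem}

\begin{proof}
The monomials of $Q_0,Q_1,Q_2$ have even degree at each site. A monomial of $Q_3$ involves four distinct sites. By \eqref{indep} at most two of them lie in $P_k$, and if two do, they are $n_-$ and $n_+$. A monomial of the last sum in \eqref{H} has at most two factors in $P_k$, as $z$ is far from the bond. So no monomial of $H$ has exactly one factor outside $P_k$, and the same holds for its subsets. This gives the invariance and splits off the first block.

The rest of the linearization comes from $V$ and from the quartic monomials with exactly two factors in $P_k$. Those of $Q$ involve active sites only. Those of the last sum give real hopping terms across the bonds described, and a real potential outside $\cA_k$.
\end{proof}

By \eqref{indep}, the equation on $\ell^2(P_k)$ and the first two blocks do not depend on $d,w,q_1,q_2$ once the sites are relabeled. They depend only on the parity of $k$, on the index $i$ with $n_+-n_-=q_i$, on $\mu$, and on a fixed finite number of values of $V$. This is why $\mu$ and $c_0$ will be absolute.

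\subsection{The chain of tori}
Write $u_\pm=u_{n_\pm}$ and $u_0=u_{n_0}$. On $\ell^2(P_k)$,
\[
H=\tfrac12(|u_-|^2+|u_+|^2)^2+\tfrac12|u_0|^4+F+\mu G+\sum_{n\in P_k}V_n|u_n|^2,
\]
where $F=\Im(\bar u_-^2u_+^2)$, while $G=\Im(\bar u_-^2u_0^2)$ for odd $k$ and $G=\Im(\bar u_0^2u_+^2)$ for even $k$. We work on the level
\[
M=1,\qquad H=\tfrac12\big(\tfrac45\big)^2+\tfrac12\big(\tfrac15\big)^2 .
\]
On the unit sphere of $\ell^2(S_k)$, the function $H$ is a smooth $O(\mu+c_0)$ perturbation of $\frac12m^2+\frac12(1-m)^2$, where $m$ is the mass of the first site. So near $m=4/5$ our level is a regular invariant two-torus $\Gamma_k\subset\ell^2(S_k)$. Modulo the gauge action $u\mapsto e^{i\vartheta}u$, it is a periodic orbit with period close to $10\pi/3$.

Let $I=4/5$ for odd $k$, $I=1/5$ for even $k$, and $J=1-I$. Define $a,b>0$ by
\[
a(t)^2=\frac I{1+e^{2It}},\qquad b(t)^2=\frac I{1+e^{-2It}}.
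\]
Then $\dot a=-ab^2$, $\dot b=a^2b$ and $a^2+b^2=I$. When $\mu=0$ and $V=0$, the tori $\Gamma_{k-1}$ and $\Gamma_k$ are joined by the solutions
\begin{equation}\label{h0}
h^\psi(t):\qquad (u_-,u_+,u_0)=\big(ae^{i\psi-iIt},\ be^{i\psi-iIt},\ \sqrt Je^{-iJt}\big),\quad\psi\in\R.
\end{equation}

\begin{prop}\label{chain}
There are absolute $C,c>0$ such that for every $\eta>0$ one can choose $\mu,c_0\in(0,\eta)$, depending only on $\eta$, with the following property. For each $k\geq1$ there are a solution $h_k$ in $\ell^2(P_k)$ and solutions $p_k^-$ on $\Gamma_{k-1}$ and $p_k^+$ on $\Gamma_k$ such that $\|h_k(0)-h^0(0)\|<\eta$ and
\begin{equation}\label{conv}
\|h_k(t)-p_k^\pm(t)\|\leq Ce^{-c|t|}\quad\text{for }\pm t\geq0.
\end{equation}
The solution $h_k$ depends continuously on $V|_{P_k}$. In the three-dimensional quotient of the level by the gauge action, the unstable manifold of $\Gamma_{k-1}$ and the stable manifold of $\Gamma_k$ meet transversally along $h_k$.
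\end{prop}

\begin{proof}
For $\mu=0$ and $V=0$ the two periodic orbits in the quotient are hyperbolic, with exponents $\pm I$. So compact pieces of their invariant manifolds depend smoothly on $\mu$ and $V$. Consider the cross-section $|u_-|=|u_+|$ near the circle $\{h^\psi(0)\}$. Since $I\neq J$, the energy determines $|u_0|$ there, and $\psi=\arg(u_+/u_0)$ and $F$ are coordinates. The two manifolds cut the section in graphs $F=F^u(\psi)$ and $F=F^s(\psi)$, both zero in the unperturbed case.

Let first $V=0$. The function $F$ vanishes on both tori and Poisson commutes with $H-\mu G$. A direct computation gives
\[
\dot F=-2\mu|u_-|^2\Im(\bar u_0^2u_+^2)\quad(k\text{ odd}),\qquad
\dot F=-2\mu|u_+|^2\Im(\bar u_0^2u_-^2)\quad(k\text{ even}).
\]
Both expressions vanish on the tori. Integrating along the two half orbits, which converge exponentially, we obtain in $C^1(\psi)$
\begin{align*}
F^u-F^s&=-2\mu J\int_\R a^2b^2\sin\big(2\psi+2(J-I)t\big)\,dt+O(\mu^2)\\
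&=-\mu\,\frac{\pi J(J-I)}{\sinh(\pi(J-I)/I)}\,\sin2\psi+O(\mu^2).
\end{align*}
Here we used $a^2b^2=I^2/(4\cosh^2It)$. For small $\mu>0$ there is thus a simple zero $\psi=O(\mu)$. Fix such a $\mu$. By the implicit function theorem the zero persists, and stays simple, for $|V|\leq c_0$ with $c_0$ small.

In the quotient, the resulting orbit converges exponentially and with asymptotic phase to the two periodic orbits, uniformly for small parameters. The gauge angle is recovered by integrating a smooth function on the quotient, so it has an asymptotic phase too. This proves \eqref{conv}.
\end{proof}

The number $\eta$, and with it $\mu$ and $c_0$, will be fixed in the next section.

\section{Linear analysis}

The goal of this section is Theorem~\ref{lin}, which solves the linearized equation along the whole chain.

\subsection{Linearization on the tori}
Let $p(t)$ be a solution on $\Gamma_k$. We call the eight sites $n\pm q_i$, with $n\in S_k$ and $i=1,2$, \emph{hyperbolic}.

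\begin{lem}\label{tori}
For small $\mu,c_0$ the equation linearized along $p$ has the following properties, with absolute constants.
\begin{itemize}
\item[(1)] On $\ell^2(S_k)$ the propagator from $t'$ to $t$ is $O(1+|t-t'|)$.
\item[(2)] Each hyperbolic site decouples, and its plane is the sum of an exponentially contracting and an exponentially expanding line.
\item[(3)] On the remaining sites the propagator is bounded.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) holds because $\Gamma_k$ is a regular torus of the integrable system $(M,H)$ on $\ell^2(S_k)$.

The term $Q_3$ does not contribute along $p$. The terms $Q_0,Q_1,Q_2$ act on each site outside $S_k$ separately, $Q_0$ as a real potential. By Lemma~\ref{split}, the evolution is therefore unitary away from $S_k$, the hyperbolic sites and $S_k\pm w$.

Let $n\in S_k$ have unperturbed mass $m\in\{1/5,4/5\}$. At a site $n\pm q_i$, or at a site $n\pm w$ which is neither hyperbolic nor in $S_k$, write the variation as $\zeta\,p_n/|p_n|$. The equation for $\zeta$ is a periodic Hamiltonian system in the plane, with period close to $10\pi/3$. For $\mu=0$ and $V=0$ it is $\dot\zeta=\pm m\bar\zeta$ in the first case and $\dot\zeta=im\zeta$ in the second. The first monodromy is hyperbolic. The second is a rotation by $2\pi/3$ or $8\pi/3$, with trace $-1$. Hyperbolicity and ellipticity are open conditions in $SL(2,\R)$, which gives (2) and (3).
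\end{proof}

Let $\pi^s(t)$ and $\pi^u(t)$ be the invariant projections onto the contracting and expanding lines. Then $\pi^c=1-\pi^s-\pi^u$ is the restriction to the nonhyperbolic sites.

\subsection{A boundary value problem}
Consider a linear Hamiltonian system $\dot\xi=A(t)\xi$ in $\R^{2N}$, with symplectic form $\Omega$, and two systems $\dot\xi=A_\pm(t)\xi$ with propagators $U_\pm$. Assume that, for some $C_1,\gamma>0$ and $r\in\{0,1\}$:
\begin{itemize}
\item[(A1)] $\|A\|\leq C_1$, and $B_\pm=A-A_\pm$ satisfies $\|B_\pm(t)\|\leq C_1e^{-\gamma|t|}$ for $\pm t\geq0$.
\item[(A2)] $U_\pm$ has complementary invariant projections $\pi_\pm^s,\pi_\pm^u,\pi_\pm^c$. The four projections $\pi_\pm^s,\pi_\pm^u$ have the same rank, and
\begin{gather*}
\|U_\pm(t,t')\pi_\pm^s(t')\|+\|U_\pm(t',t)\pi_\pm^u(t)\|\leq C_1e^{-\gamma(t-t')}\quad(t\geq t'),\\
\|U_\pm(t,t')\pi_\pm^c(t')\|\leq C_1(1+|t-t'|)^r\quad(t,t'\in\R).
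\end{gather*}
\end{itemize}
Projections are always taken at the time of their argument. Let $Z_\pm$ be the space of solutions of $\dot\xi=A\xi$ which are $O(e^{-\gamma|t|/2})$ as $t\to\pm\infty$, and put
\[
\varkappa=\min_{\zeta\in Z_+,\,|\zeta(0)|=1}\ \max_{\zeta'\in Z_-,\,|\zeta'(0)|=1}|\Omega(\zeta,\zeta')| .
\]

\begin{lem}\label{bvp}
{\rm(1)} Among systems with the same constants and rank in {\rm(A1), (A2)}, the number $\varkappa$ is continuous under locally uniform convergence of $A$.

{\rm(2)} Let $\varkappa>0$, $\nu\geq1$ and $T_\pm\in[T/\nu,T]$, with $T$ large in terms of $N,C_1,\gamma,\varkappa,\nu$. The equation $\dot\xi=A\xi+f$ on $[-T_-,T_+]$ has a unique solution with prescribed $\pi_-^s\xi(-T_-)$ and $(1-\pi_+^s)\xi(T_+)$. Let $D$ be the sum of the norms of these two vectors and $\|f\|_{L^1}$. Then
\begin{gather}
\sup|\xi|\leq CT^{2r}D,\label{b1}\\
|\pi_+^s\xi(T_+)|+|\pi_-^u\xi(-T_-)|\leq e^{-cT}D+C\|f\|_{L^1},\label{b2}
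\end{gather}
where $C=C(N,C_1,\gamma,\varkappa)$ and $c=c(\gamma,\nu)>0$.
\end{lem}

\begin{proof}
Fix $R\geq1$ such that $\int_R^\infty(1+t)e^{-\gamma t}dt$ is small in terms of $C_1$ and $\gamma$. On $[R,\infty)$ the elements of $Z_+$ are the solutions of
\[
\zeta(t)=U_+(t,R)\pi_+^s\zeta(R)+\int_R^tU_+(t,t')\pi_+^sB_+\zeta\,dt'-\int_t^\infty U_+(t,t')(1-\pi_+^s)B_+\zeta\,dt'.
\]
The integral terms form a contraction in the norm $\sup e^{\gamma t/2}|\zeta(t)|$. Hence $\zeta\mapsto\pi_+^s\zeta(R)$ is an isomorphism of $Z_+$ onto the range of $\pi_+^s(R)$, and
\[
|\zeta(t)|\leq Ce^{-\gamma t/2}|\pi_+^s\zeta(R)|\leq Ce^{-\gamma t/2}|\zeta(0)|\quad(t\geq0).
\]
The same holds for $Z_-$ with $\pi_-^u$. These bounds pass to locally uniform limits and the dimensions are fixed. So $Z_\pm$ vary continuously, which proves (1).

For (2), let $\xi$ be any solution, and put $Y=\sup|\xi|$ and $D'=D+e^{-\gamma T/2\nu}Y$. Choose $\zeta\in Z_+$ with $\pi_+^s\zeta(R)=\pi_+^s\xi(R)$, and let $\tilde\xi=\xi-\zeta$. On $[R,T_+]$,
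\begin{align*}
\tilde\xi(t)&=U_+(t,T_+)(1-\pi_+^s)\tilde\xi(T_+)+\int_R^tU_+(t,t')\pi_+^s(B_+\tilde\xi+f)\,dt'\\
&\quad-\int_t^{T_+}U_+(t,t')(1-\pi_+^s)(B_+\tilde\xi+f)\,dt'.
\end{align*}
We have $|(1-\pi_+^s)\tilde\xi(T_+)|\leq CD'$, and the terms with $B_+$ are absorbed by the choice of $R$. Using Gronwall's inequality on $[0,R]$, we get $|\tilde\xi|\leq CT^rD'$ on $[0,T_+]$.

Next let $\zeta'\in Z_-$ with $|\zeta'(0)|=1$. Integrating $\frac d{dt}\Omega(\xi,\zeta')=\Omega(f,\zeta')$ over $[-T_-,0]$ gives $|\Omega(\xi(0),\zeta'(0))|\leq CD'$. Hence $\varkappa|\zeta(0)|\leq CT^rD'$, and so $|\xi|\leq CT^rD'$ on $[-R,T_+]$.

On $[-T_-,-R]$ use the analogous formula for $\xi$, with $U_-$, starting the stable part at $-T_-$ and the other part at $-R$. In the norm $\sup|t|^{-r}|\xi(t)|$ the terms with $B_-$ are again absorbed. This gives $|\xi(t)|\leq C|t|^r(D+|\xi(-R)|)$. Altogether $Y\leq CT^{2r}D'$, which yields \eqref{b1} for large $T$.

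Uniqueness follows, and so does existence, since there are $2N$ boundary conditions. Finally, Duhamel's formula from $t=0$ gives
\[
|\pi_+^s\xi(T_+)|\leq CTe^{-\gamma T_+}Y+C\|f\|_{L^1},
\]
and similarly at the left end. This proves \eqref{b2}.
\end{proof}

\subsection{Transversality}
By \eqref{conv} and Lemma~\ref{tori}, the two finite blocks of the linearization along $h_k$ satisfy (A1) and (A2), with $A_\pm$ the linearizations along $p_k^\pm$. On $P_k$ the rank is one and $r=1$. On $\cA_k\setminus P_k$ the rank is seven and $r=0$.

Write $q=n_+-n_-$, and let $q'$ be the other one of $q_1,q_2$. On $\cA_k\setminus P_k$ only $Q_3$ couples different sites. Five of its terms contain both $n_-$ and $n_+$. Three of them couple the disjoint pairs
\begin{equation}\label{pairs}
(n_--q,\ n_++q),\qquad(n_-+q',\ n_++q'),\qquad(n_--q',\ n_+-q').
\end{equation}
In each pair, the first site is hyperbolic for $\Gamma_{k-1}$ only and the second for $\Gamma_k$ only. The other two terms contribute
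\begin{equation}\label{weak}
2\Im(\bar u_-u_+)\big[\Im(\bar\xi_{n_--2q}\,\xi_{n_--q})+\Im(\bar\xi_{n_++q}\,\xi_{n_++2q})\big]
\end{equation}
to the quadratic Hamiltonian, where $u=h_k$. The factor $\Im(\bar u_-u_+)$ vanishes on \eqref{h0} and on the tori. By \eqref{conv} and dominated convergence,
\begin{equation}\label{small}
\int_\R|\Im(\bar u_-u_+)|\,dt\to0\quad\text{as }\eta\to0,\ \text{uniformly in }k\text{ and }V.
\end{equation}

\begin{lem}\label{trans}
{\rm(1)} For all small $\eta$, the block $\cA_k\setminus P_k$ has $\varkappa$ bounded below by a positive absolute constant. The same holds if \eqref{weak} is deleted.

{\rm(2)} For each fixed small $\eta$, the block $P_k$ has $\varkappa$ bounded below by a positive constant independent of $k$ and $V$.
\end{lem}

\begin{proof}
(1) By Lemma~\ref{bvp}(1) it suffices to show that $\varkappa>0$ along $h^0$, with $\mu=0$ and $V=0$. Then \eqref{weak} vanishes. The four sites $n_0\pm q_i$ obey $\dot\zeta=\pm J\bar\zeta$ in a rotating frame, and $\Omega$ pairs their contracting and expanding lines nontrivially. All other sites outside \eqref{pairs} only rotate.

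At the sites in \eqref{pairs} the potential due to $Q_0$ is $a^2+b^2=I$. We remove it by writing $\xi=e^{-iIt}(X+iY)$. Hamilton's equations for a quadratic form $\mathsf h$ read $\dot X=\frac12\partial_Y\mathsf h$, $\dot Y=-\frac12\partial_X\mathsf h$. Label the two sites of a pair by $1$ and $2$. In the order of \eqref{pairs}, the forms are
\begin{gather*}
-2a^2X_1Y_1+2b^2X_2Y_2-2ab\,Y_1Y_2,\\
2a^2X_1Y_1+2b^2X_2Y_2+2ab\,X_1Y_2,\\
-2a^2X_1Y_1-2b^2X_2Y_2-2ab\,Y_1X_2 .
\end{gather*}
Rotating each plane by a multiple of $\pi/2$ reduces the first and the third to the second. Its equations are
\[
\dot X_1=a^2X_1,\quad\dot Y_1=-a^2Y_1-abY_2,\quad\dot X_2=b^2X_2+abX_1,\quad\dot Y_2=-b^2Y_2 .
\]
Here $Z_+$ and $Z_-$ are lines, spanned respectively by
\[
(X_1,Y_1,X_2,Y_2)=\Big(0,\frac{a^2}{2b},0,a\Big)\quad\text{and}\quad\Big(b,0,\frac{b^2}{2a},0\Big).
\]
The form $\sum dX_j\wedge dY_j$ has absolute value $(a^2+b^2)/2=I/2$ on this pair. So $\varkappa>0$.

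(2) Let $\zeta_\pm$ span $Z_\pm$. The quantities $dM(\zeta_\pm)$ and $dH(\zeta_\pm)$ are constant in time, hence zero. The space $\ker dM\cap\ker dH$, divided by the span of $ih_k(0)$ and $\dot h_k(0)$, is a symplectic plane, which we identify with the tangent plane of the cross-section. No nontrivial combination of the solutions $ih_k$ and $\dot h_k$ decays at either end. So $\zeta_\pm(0)$ have nonzero images in this plane. These images are tangent to the stable and the unstable curve, which are transversal by Proposition~\ref{chain}. Thus $\varkappa>0$. Uniformity follows from Lemma~\ref{bvp}(1) and the compactness of $[-c_0,c_0]^3$.
\end{proof}

\subsection{Transfer of the central variables}
Fix $\kappa\in(0,\kappa_d)$ and put $s=1/\kappa-1$. Thus $s>0$, and $s>1$ if $d\geq2$. Let $k_0$ be a large integer and set
\[
\bar k=k+k_0,\qquad T_k=\bar k^{\,s}.
\]
From here on constants may depend on the equation and on $\kappa$, unless called absolute. They do not depend on $k$ or $k_0$.

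Let $y_k\in\R$ be the midpoint of $S_k$, so that $y_k-y_{k-1}\in\{q_1/2,q_2/2\}$. Any two solutions on $\Gamma_k$ differ by a time shift and a constant phase, and the shift can be changed by any multiple of a bounded period. We can therefore replace $h_k(t)$, successively for $k=1,2,\dots$, by $e^{i\vartheta_k}h_k(t-t_k)$ in such a way that
\begin{equation}\label{times}
p_k^+=p_{k+1}^-=:p_k,\qquad t_k=\delta\,(y_k+k_0)^{1/\kappa}+O(1).
\end{equation}
Here $\delta$ is the constant of Theorem~\ref{gen}. Put $p_0=p_1^-$, $t_0=\delta(y_0+k_0)^{1/\kappa}$ and $\tau_k=(t_k+t_{k+1})/2$. Both $t_k-\tau_{k-1}$ and $\tau_k-t_k$ are comparable to $T_k$. Let $\pi_k^s,\pi_k^u,\pi_k^c$ be the projections of $p_k$ at time $\tau_k$.

On $[\tau_{k-1},\tau_k]$ consider
\begin{equation}\label{step}
\dot\xi=d\mathcal X(h_k)\xi+f,
\end{equation}
with boundary data
\begin{equation}\label{data}
\pi_{k-1}^s\xi(\tau_{k-1})=\xi^s,\qquad\pi_k^u\xi(\tau_k)=\xi^u,\qquad\pi_k^c\xi(\tau_k)=\xi^c.
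\end{equation}
The projections commute with the splitting of Lemma~\ref{split}. We apply Lemmas~\ref{bvp} and \ref{trans} to the finite blocks, and unitarity to the third. For large $k_0$ there is a unique solution. With $D=\|\xi^s\|+\|\xi^u\|+\|\xi^c\|+\|f\|_{L^1}$, it satisfies
\begin{gather}
\sup\|\xi\|\leq\bar k^CD,\label{e1}\\
\|\pi_k^s\xi(\tau_k)\|+\|\pi_{k-1}^u\xi(\tau_{k-1})\|\leq e^{-cT_k}D+C\|f\|_{L^1}.\label{e2}
\end{gather}
The central component does not contract, and we must follow it through many steps.

\begin{prop}\label{center}
If the absolute constant $\eta$ is small enough, there are linear maps $\Sigma_k:\operatorname{Ran}\pi_k^c\to\operatorname{Ran}\pi_{k-1}^c$ such that
\begin{equation}\label{e3}
\|\pi_{k-1}^c\xi(\tau_{k-1})-\Sigma_k\xi^c\|\leq\bar k^C\big(\|\xi^s\|+\|\xi^u\|+\|f\|_{L^1}\big)+e^{-cT_k}\|\xi^c\|,
\end{equation}
and, for $1\leq k\leq j$,
\begin{equation}\label{prod}
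\|\Sigma_k\Sigma_{k+1}\cdots\Sigma_j\|\leq
\begin{cases}\bar j^{\,C},&d=1,\\ C^{\bar j},&d\geq2.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e1} and linearity we may assume $\xi^s=\xi^u=0$ and $f=0$. By Lemma~\ref{split}, the map $\xi^c\mapsto\pi_{k-1}^c\xi(\tau_{k-1})$ is then a direct sum $\Sigma_k'\oplus\Sigma_k''$. Here $\Sigma_k'$ maps $\ell^2(S_k)$ to $\ell^2(S_{k-1})$, and $\Sigma_k''$ acts between the other nonhyperbolic sites.

\smallskip
\noindent\textbf{Step 1.} On $\ell^2(S_k)$ we use four coordinates, based at $p=p_k(\tau_k)$. The first two are the components, in the basis $ip,\mathcal X(p)$, of the orthogonal projection onto $T_p\Gamma_k$. The last two are $dM_p$ and $dH_p$. They give a norm uniformly equivalent to $\|\cdot\|$.

The functions $ih_k$ and $\dot h_k$ solve the homogeneous equation, and $dM_{h_k}(\xi)$, $dH_{h_k}(\xi)$ are constant along every homogeneous solution. Also $dM_p$ and $dH_p$ vanish on $\ell^2(\Z^d\setminus S_k)$. By \eqref{conv} and \eqref{e1}, it follows that
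\[
\Sigma_k'=\begin{pmatrix}\mathrm{Id}&E_k\\0&\mathrm{Id}\end{pmatrix}+O(e^{-cT_k}),\qquad\|E_k\|\leq\bar k^C.
\]
Define $\Sigma_k$ as the direct sum of this triangular matrix and $\Sigma_k''$. Then \eqref{e3} holds. When the triangular matrices are multiplied the $E_k$ add, so their products are bounded by a power of $\bar j$.

\smallskip
\noindent\textbf{Step 2.} By \eqref{b1} with $r=0$, Lemma~\ref{trans}(1) and unitarity, $\|\Sigma_k''\|\leq C_0$. The constant $C_0\geq1$ is absolute and valid for all small $\eta$. This proves \eqref{prod} for $d\geq2$.

\smallskip
\noindent\textbf{Step 3.} Let $d=1$. Put $L=\log(2C_0)$, $\chi(x)=\max(-100,\min(x,100))$ and
\[
W_k(n)=\exp\big(-L\,\chi((n-y_k)/w)\big).
\]
We claim that
\begin{equation}\label{contr}
\|W_{k-1}\Sigma_k''W_k^{-1}\|\leq1.
\end{equation}
This bounds all products of the $\Sigma_k''$ by $e^{200L}$ and completes the proof.

Outside $\cA_k$ the evolution is unitary. By Lemma~\ref{split} it uses only bonds at distance more than $175w$ from $y_k$. The weight $W_k$ is constant across such bonds, so it commutes with the evolution. As $W_{k-1}\leq W_k$, \eqref{contr} holds on this block.

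On $\cA_k\setminus P_k$, first delete \eqref{weak}. We may assume that $C_0$ also bounds the resulting transfer map. The system now consists of single sites and the pairs \eqref{pairs}. The transfer map sends each single nonhyperbolic site to itself. In each pair it sends the first site to the second, which lies to its right. For active sites $n'\geq n$, the function $\chi$ is evaluated where it is linear, and
\[
W_{k-1}(n')/W_k(n)\leq e^{-L(y_k-y_{k-1})/w}\leq e^{-L}.
\]
So the weighted norm is at most $C_0e^{-L}=1/2$.

Now restore \eqref{weak}, and treat it as a forcing term in \eqref{b1}. The weighted norm changes by at most an absolute constant times $e^{200L}\int|\Im(\bar u_-u_+)|\,dt$. By \eqref{small} this is less than $1/2$ for a small absolute $\eta$.
\end{proof}

We fix such an $\eta$, and with it $\mu$ and $c_0$.

\subsection{The linearized equation along the whole chain}
Let $z_k^0=h_{k+1}(\tau_k)-h_k(\tau_k)$. By \eqref{conv} and \eqref{times}, $\|z_k^0\|\leq e^{-cT_k}$. Choose $c>0$ so that this bound, \eqref{e2} and \eqref{e3} all hold, and put
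\[
\rho_k=e^{-cT_k/10}.
\]

\begin{thm}\label{lin}
Let $k_0$ be large. Suppose that $f_k\in L^1([\tau_{k-1},\tau_k];\ell^2)$ and $z_k\in\ell^2$ satisfy
\[
\Theta:=\sup_{k\geq1}\rho_k^{-9}\big(\|f_k\|_{L^1}+\|z_k\|\big)<\infty.
\]
Then there are solutions $\xi_k$ of \eqref{step} with $f=f_k$, depending linearly on $(f_j,z_j)_{j\geq1}$, such that for all $k\geq1$
\[
\xi_k(\tau_k)-\xi_{k+1}(\tau_k)=z_k,\qquad\sup\|\xi_k\|\leq\rho_k^5\,\Theta.
\]
\end{thm}

\begin{proof}
Take as unknown the sequence $\Xi=(\xi_k^s,\xi_k^u,\xi_k^c)_{k\geq1}$ of data \eqref{data}, with norm
\[
|\Xi|=\sup_k\big(\rho_k^{-8}\|\xi_k^s\|+\rho_k^{-8}\|\xi_k^u\|+\rho_k^{-6}\|\xi_k^c\|\big).
\]
Let $\xi_k$ be the corresponding solutions. The jump conditions follow from the system
\begin{equation}\label{system}
\begin{aligned}
\xi_1^s&=0,\qquad\xi_{k+1}^s=\pi_k^s\big(\xi_k(\tau_k)-z_k\big),\\
\xi_k^u&=\pi_k^u\big(\xi_{k+1}(\tau_k)+z_k\big),\\
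\xi_k^c&=g_k+\sum_{j>k}\Sigma_{k+1}\cdots\Sigma_j\,g_j,
\end{aligned}
\end{equation}
where $g_j=\pi_j^c(\xi_{j+1}(\tau_j)+z_j)-\Sigma_{j+1}\xi_{j+1}^c$. Indeed, the last line implies $\xi_k^c=g_k+\Sigma_{k+1}\xi_{k+1}^c$, which is the central part of the jump condition.

Below, $o(1)$ refers to $k_0\to\infty$ and is uniform in $k$. By \eqref{e2}, the right sides of the first two lines are at most $C\rho_k^9(|\Xi|+\Theta)$. Since $T_{k+1}/T_k=1+o(1)$, this is $o(1)\rho_{k+1}^8(|\Xi|+\Theta)$.

By \eqref{e3}, $\|g_j\|\leq\rho_j^7(|\Xi|+\Theta)$. By \eqref{prod}, $\|\Sigma_{k+1}\cdots\Sigma_j\|\leq\rho_j^{-1/2}$; this is the only place where $s>1$ is needed for $d\geq2$. So the right side of the last line is at most
\[
\rho_k^6\sum_{j\geq1}\rho_j^{1/2}\,(|\Xi|+\Theta)=o(1)\rho_k^6(|\Xi|+\Theta).
\]
Thus the right side of \eqref{system} is linear in $(\Xi,f,z)$, with norm $o(1)(|\Xi|+\Theta)$. A Neumann series gives a solution with $|\Xi|\leq\Theta$. Finally \eqref{e1} gives $\sup\|\xi_k\|\leq2\bar k^C\rho_k^6\Theta\leq\rho_k^5\Theta$.
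\end{proof}

\section{Nonlinear analysis}

\subsection{Construction of the solution}
We seek a solution of \eqref{flow} of the form $u=h_k+\xi_k$ on $[\tau_{k-1},\tau_k]$. This means that $\xi_k$ solves \eqref{step} with
\[
f_k=\mathcal X(h_k+\xi_k)-\mathcal X(h_k)-d\mathcal X(h_k)\xi_k,
\]
and that $\xi_k(\tau_k)-\xi_{k+1}(\tau_k)=z_k^0$.

Consider sequences of continuous functions $\xi_k$, with the norm
\[
\|\xi\|_*=\sup_k\rho_k^{-5}\sup\|\xi_k\|.
\]
On the unit ball of this norm,
\[
\|f_k(\xi)-f_k(\xi')\|_{L^1}\leq CT_k\rho_k^{10}\|\xi-\xi'\|_*,\qquad f_k(0)=0,\qquad\|z_k^0\|\leq\rho_k^{10}.
\]
Map $\xi$ to the solution given by Theorem~\ref{lin} for the data $(f_k(\xi),z_k^0)$. Since $\sup_kT_k\rho_k\to0$ as $k_0\to\infty$, this map is a contraction of the unit ball. Its fixed point gives a solution $u$ of \eqref{flow} on $[\tau_0,\infty)$ with
\begin{equation}\label{shadow}
\|u(t)-h_k(t)\|\leq\rho_k^5\quad\text{for }t\in[\tau_{k-1},\tau_k].
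\end{equation}
The mass of $u$ is conserved and $\|h_k\|=1$. Letting $k\to\infty$ shows that $\|u\|=1$ exactly. So, after multiplication by a phase, $u$ solves \eqref{NLS}. By \eqref{conv} and \eqref{shadow}, the distance from $u(\tau_0)$ to $\ell^2(S_0)$ tends to zero as $k_0\to\infty$.

\subsection{Proof of Theorem~\ref{gen}}
It remains to prove \eqref{esc}. Fix $k_0$, and let constants now depend on it. Return to the original time, with origin at $\tau_0$; that is, write $u(t)$ for $u(\tau_0+\delta t)$.

If $\tau_0+\delta t\in[\tau_{k-1},\tau_k]$, then \eqref{times} gives $y_k=t^\kappa+O(1)$ and $T_k\geq ct^{1-\kappa}$. Since $h_k$ is supported in $P_k$, \eqref{shadow} yields, for some $R_0$,
\begin{equation}\label{core}
\sum_{|n-t^\kappa e_1|>R_0}|u_n(t)|^2\leq e^{-ct^{1-\kappa}}\quad\text{for all }t\geq0.
\end{equation}

We turn this decay in time into decay in space. Let $\varphi(x)=(1+e^{-x})^{-1}$. Fix $t\geq0$ and $R>0$, and for $t'\geq t$ put
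\[
\varphi_n(t')=\varphi\big(|n-t^\kappa e_1|-R+v(t'-t)\big),\qquad\mathcal M(t')=\sum_n\varphi_n(t')|u_n(t')|^2 .
\]
Write $\varphi_n'$ for $\varphi'$ at the same argument. A monomial $u_{n_1}u_{n_2}\bar u_{n_3}\bar u_{n_4}$ in the Hamiltonian of \eqref{NLS} contributes to $d\mathcal M/dt'$ at most
\[
C|\varphi_{n_1}+\varphi_{n_2}-\varphi_{n_3}-\varphi_{n_4}|\,|u_{n_1}u_{n_2}u_{n_3}u_{n_4}|\leq C\sum_{i=1}^4\varphi_{n_i}'|u_{n_i}|^2.
\]
Here we used the finite range, $|\varphi''|\leq\varphi'$ and $|u_n|\leq1$. The hopping terms are bounded in the same way, and $V$ does not contribute. Hence
\[
\frac{d\mathcal M}{dt'}\geq(v-C)\sum_n\varphi_n'|u_n|^2\geq0
\]
if $v$ is a large enough constant.

Take $t'=t+R/2v$. For large $R$, uniformly in $t$, we have
\[
t'^\kappa-t^\kappa+R_0\leq(R/2v)^\kappa+R_0\leq R/4.
\]
So $\varphi_n(t')\leq e^{-R/4}$ whenever $|n-t'^\kappa e_1|\leq R_0$. By \eqref{core},
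\[
\frac12\sum_{|n-t^\kappa e_1|\geq R}|u_n(t)|^2\leq\mathcal M(t)\leq\mathcal M(t')\leq e^{-R/4}+e^{-c(R/2v)^{1-\kappa}}.
\]
This gives \eqref{esc} and proves Theorem~\ref{gen}. \hfill$\square$

\end{document}
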